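\documentclass[12pt,reqno]{amsart}
\usepackage[hmargin=2cm,vmargin=2.3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\vt}{\mathfrak{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zrot}{Z_{\mathrm{rot}}}
\newcommand{\Zrig}{Z_{\mathrm{rig}}}

\title[Joint conditions realizable with one material]
{Joints of thin elastic frames:\\ the conditions realizable with one material}
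\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the joint conditions of an Euler--Bernoulli frame that arise
from three-dimensional linear elasticity. The beams have thickness
$\eps\to0$. The joints are made of the same homogeneous isotropic material,
have vanishing size $r$, and are otherwise of arbitrary shape. The limits are
exactly the passive conditions: the real non-negative self-adjoint conditions
and their frequency-dependent versions produced by internal masses. Smaller
joints obey conservation laws and no other restriction: balance of moments if
$\eps^{2/3}\ll r\ll\eps^{2/5}$, and balance of moments and forces if
$\eps^{3/4}\ll r\ll\eps^{2/3}$. An operator norm estimate, uniform over all
shapes of the joints, then identifies all limits of an arbitrary finite frame.

The construction has two applications to spectral design. Every finite
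positive sequence, with any multiplicities, is the beginning of the non-zero
spectrum of a free homogeneous solid. Every finite band diagram with the
obvious symmetries is a uniform limit of band diagrams of connected periodic
solids made of one material.
\end{abstract}

\maketitle

\section{Introduction}

A frame of thin elastic beams is modelled by ordinary differential equations
on the edges of a graph, coupled by conditions at the joints. Berkolaiko and
Ettehad \cite{BE} formulated the conditions of a rigid joint in three
dimensions and proved that the resulting operator is self-adjoint. Bae and
Ettehad \cite{BaeE} added springs and masses at the joints. The outlook of
\cite{BE} asks for the model to be obtained as a thin limit of a solid, and
anticipates that many different operators will appear in this way.
Self-adjointness alone leaves a very large family of candidates, so the basic
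question is which joint conditions belong to an actual solid.

When the junction has a fixed shape and shrinks together with the beams, the
limit is the rigid joint. This was shown for two rods by Le~Dret \cite{LeD}
and for general structures by Nazarov and Slutskii \cite{NS} and by Griso
\cite{Gri}; see \cite{Ker} for vibrations and \cite{TV} for the nonlinear
theory. Particular flexible joints have been derived from notches \cite{CFMP}
and from adhesive layers \cite{LOW}. For the Neumann Laplacian, Kuchment and
Zeng \cite{KZ} and Exner and Post \cite{EP05} found that the volume of the
junction selects one of three vertex conditions; recent norm-resolvent
estimates are in \cite{CEK,CW}. The limits of that scalar problem are strongly
restricted by the maximum principle, and the approximation of general vertex
conditions in \cite{EP13} uses electric and magnetic potentials. We are not
aware of an earlier description of all limits in elasticity.

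In this paper we give such a description. Our main result,
Theorem~\ref{thm:main}, says that the shape of a joint alone can produce
\emph{every} condition compatible with reality and positivity of the energy.
This includes hinges, sliders, gears with arbitrary ratios, elastic supports
and resonators. The theorem also says how large a joint must be to violate the
balance of forces or of moments. Theorem~\ref{thm:reduction} shows that the
model of \cite{BE}, equipped with the joints' own conditions, approximates the
solid with an error independent of the shape of the joints.
Theorem~\ref{thm:frames} combines the two into a description of all limits of
a frame.

The idea that elastic networks can synthesize arbitrary quadratic energies is
due to Camar-Eddine and Seppecher \cite{CS}. Its dynamic version was developed
by Milton and Seppecher \cite{MS} and by Guevara Vasquez, Milton and Onofrei
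\cite{GMO}. These works use ideal springs and point masses, or materials of
unbounded contrast. With one material, stiff parts are heavy, and slender
parts have parasitic stiffness and vibrations of their own. Moreover, inside a
joint of size $r$ a rotation of a beam moves points $r$ times as far as a
translation does, so the network must stay non-degenerate while its gear
ratios tend to zero. We handle this with a linkage of blocks and wires in
which the coefficients of the desired energy are encoded in the
\emph{directions} of the wires.

We illustrate the method by two examples of spectral design. The first is the
analogue for elasticity of Colin de Verdi\`ere's theorem \cite{CdV} on
prescribing eigenvalues. The second concerns periodic structures that block
given frequencies, another goal named in \cite{BE}. Gaps have been opened in
elastic waveguides (see \cite{BT} and the references there), approximately
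prescribed for the Neumann Laplacian \cite{Khr}, and dispersion curves have
been prescribed for chains of ideal springs \cite{Kaz}. We approximately
prescribe any finite number of band functions of a three-dimensional solid.

Section~\ref{sec:outlook} lists the cases that we leave open. Estimates for a
single beam, and two other technical proofs, are placed in the appendices.

\section{Thin solids, frames and joints}

We write $a\ll b$ if $a/b\to0$. The six-dimensional space of infinitesimal
rigid motions $\rho(p)=g+\omega\times p$ is denoted by $\cR$.

\subsection{Thin solids}

Let $\Gamma=(V,E)$ be a finite collection of straight segments in $\bR^3$
which meet only at their endpoints. As in \cite{BE}, an edge $e$ has an origin
$\vt_e^o$, a terminus $\vt_e^t$, a length $\ell_e$, and a right-handed
orthonormal basis $\{\vec i_e,\vec j_e,\vec k_e\}$ with $\vec i_e$ along the
edge. Its cross-section is a bounded Lipschitz domain $S_e\subset\bR^2$ over
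which $y_1$, $y_2$ and $y_1y_2$ have zero integral. With
$s=\eps(y_1\vec j_e+y_2\vec k_e)$, define the tubes
\[
 T_e(x_1,x_2)=\{\vt_e^o+x\vec i_e+s:\ x_1<x<x_2,\ y\in S_e\}.
\]
We call a tube of length $\eps$ a \textbf{slab}.

\begin{defn}
Let $r$ and $\eps/r$ be small. A \textbf{solid of thickness $\eps$ with joints
of size $r$} is a bounded open set $\Omega$ with Lipschitz boundary which
coincides with $\bigcup_eT_e(0,\ell_e)$ outside the closed balls of radius $r$
around the vertices. Cutting every tube at distance $2r$ from its ends splits
$\Omega$ into the beams $T_e(2r,\ell_e-2r)$ and the \textbf{joints} $J_\vt$.
The cuts are the \textbf{ports} of the joints.
\end{defn}

Nothing is assumed about $\Omega$ inside the balls, and no bound is placed on
its Lipschitz constant.

The material is fixed throughout the paper. It has density $1$, Lam\'e
constants satisfying $\mu_L>0$ and $3\lambda_L+2\mu_L>0$, Young modulus $Y$
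and Poisson ratio $\nu$. The energy density of a displacement $U$ is
\[
 W(U)=\lambda_L(\operatorname{div}U)^2+2\mu_L|\nabla^sU|^2,
\]
where $\nabla^sU$ is the symmetric part of the gradient. The traction-free
Lam\'e operator $L_\Omega$ is defined by the form $\int_\Omega W(U)$ on
$H^1(\Omega;\bR^3)$. Bending eigenvalues have order $\eps^2$, so we study
$\eps^{-2}L_\Omega$. It corresponds to the pair of forms
\[
 \fa_\Omega[U]=\eps^{-4}\int_\Omega W(U),\qquad
 \fm_\Omega[U]=\eps^{-2}\int_\Omega|U|^2 ,
\]
and we use the same notation for subsets of $\Omega$.

We will need Korn's inequality \cite[Ch.~I]{OSY} combined with the Sobolev
embedding. If $B$ is a bounded Lipschitz domain and $\rho_B$ is the
$L^2(B)$-projection of $U$ onto $\cR$, then
\begin{equation}\label{eq:Korn}
 \|U-\rho_B\|_{L^6(B)}+(\operatorname{diam}B)^{-1}\|U-\rho_B\|_{L^2(B)}
 \le C_B\|\nabla^sU\|_{L^2(B)} .
\end{equation}
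The constant does not change when $B$ is moved or dilated.

\subsection{The frame model}

A state of the frame is a field $\Psi=(v,w,u,\eta)$ with $v,w\in H^2$ and
$u,\eta\in H^1$ on every edge. Its displacement and rotation vectors are
\[
 g=u\vec i+w\vec j+v\vec k,\qquad \omega=\eta\vec i-v'\vec j+w'\vec k,
 \qquad\text{so that}\quad g'=\omega\times\vec i+u'\vec i .
\]
We use the energy of \cite{BE} with the physical coefficients,
\begin{align*}
 h_\eps[\Psi]&=\sum_e\int_e\big(a_e|v''|^2+b_e|w''|^2
   +\eps^{-2}c_e|u'|^2+d_e|\eta'|^2\big)\,dx,\\
 \|\Psi\|_\eps^2&=\sum_e\int_e\big(|S_e||g|^2+\eps^2I_e\eta^2\big)\,dx .
\end{align*}
Here $a_e=Y\int_{S_e}y_2^2$, $b_e=Y\int_{S_e}y_1^2$, $c_e=Y|S_e|$,
$I_e=\int_{S_e}|y|^2$, and
\begin{equation}\label{eq:d}
 d_e=\mu_L\min_{\varphi\in H^1(S_e)}\int_{S_e}|\nabla\varphi+y^\perp|^2>0,
 \qquad y^\perp=(-y_2,y_1).
\end{equation}
One-dimensional Sobolev inequalities give
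\begin{equation}\label{eq:trace}
 \sup\big(|g|^2+|\omega\times\vec i|^2+\eps^2\eta^2\big)
 \le C\big(h_\eps[\Psi]+\|\Psi\|_\eps^2\big).
\end{equation}
The \textbf{end data} of $\Psi$ at a vertex $\vt$ of degree $n$ form the vector
\[
 \xi_\vt(\Psi)=\big(g_e(\vt),\omega_e(\vt)\big)_{e\sim\vt}\in X:=\bR^{6n}.
\]
We identify a pair $(g,\omega)$ with the rigid motion
$p\mapsto g+\omega\times(p-\vt)$.

\subsection{Passive joints}

The \textbf{response} of a joint $J=J_\vt$ is the family of quadratic forms
\begin{equation}\label{eq:response}
 Q^J_z(\xi)=\min\big\{\fa_J[U]+z\,\fm_J[U]:\
 U=(g_e,\omega_e)\text{ on the port of every }e\sim\vt\big\},
\end{equation}
where $z>0$, $\xi=(g_e,\omega_e)_{e\sim\vt}$ and $U\in H^1(J;\bR^3)$.
Theorem~\ref{thm:reduction} will show that the beams feel the joint only
through its response.

\begin{defn}
Let $\Sigma$ be a measure on $[0,\infty]$ with values in the real non-negative
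symmetric matrices on $X$, and with total mass $\bI$. The corresponding
\textbf{passive joint} $Q=(Q_z)_{z>0}$ is given by
\begin{equation}\label{eq:passive}
 \cC(z)=\int_{[0,\infty]}\frac{\tau}{\tau+z}\,d\Sigma(\tau),\qquad
 Q_z(\xi)=\sup_{F\in X}\big(2F\cdot\xi-F\cdot\cC(z)F\big)-|\xi|^2 .
\end{equation}
The set of passive joints is denoted by $\cP$. Convergence in $\cP$ means
convergence of $\cC(z)$ for every $z>0$. For a subspace $Z\subset X$, we let
$\cP(Z)$ be the set of passive joints which vanish on $Z$.
\end{defn}

Thus $Q_z=\cC(z)^{-1}-\bI\ge0$ on the range of $\cC(z)$, and $Q_z=+\infty$
elsewhere. Adding $Q_z(\xi_\vt)$ to the energy of the frame gives, at the
value $-z$ of the spectral parameter, the joint condition
\begin{equation}\label{eq:condition}
 (\bI-\cC(z))\,\xi_\vt=\cC(z)F_\vt .
\end{equation}
Here $F_\vt$ lists the forces and moments of the incident beams,
\[
 \pm\big(\eps^{-2}c_eu_e'\vec i_e-b_ew_e'''\vec j_e-a_ev_e'''\vec k_e\big),
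 \qquad
 \pm\big(d_e\eta_e'\vec i_e-a_ev_e''\vec j_e+b_ew_e''\vec k_e\big),
\]
with the sign $+$ at an origin and $-$ at a terminus. Two subspaces of $X$
will play a role:
\[
 \Zrig=\{\xi:\text{all }(g_e,\omega_e)\text{ are equal}\},\qquad
 \Zrot=\{\xi\in\Zrig: g_e=0\}.
\]
By \eqref{eq:condition}, the moments add up to zero at a joint from
$\cP(\Zrot)$. At a joint from $\cP(\Zrig)$ the forces do so as well.

\begin{exmp}
If $\Sigma$ is carried by $\{0,\infty\}$, then $\cC$ is an arbitrary constant
matrix with $0\le\cC\le\bI$. This gives all real self-adjoint conditions with
non-negative vertex energy. The rigid joint of \cite{BE} corresponds to the
orthogonal projector onto $\Zrig$. The measure $\bI\delta_\tau$ gives the mass
term $Q_z(\xi)=z|\xi|^2/\tau$.
\end{exmp}

The following facts are standard; a proof is included in
Appendix~\ref{app:passive}.

\begin{lem}\label{lem:passive}
\begin{enumerate}[(i)]
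\item The space $\cP$ is compact and metrizable. If $Q^n\to Q$ and
$\xi^n\to\xi$, then $\liminf Q^n_z(\xi^n)\ge Q_z(\xi)$. If $Q^n_z\to Q_z$
pointwise for all $z$ and the forms $Q_z$ are finite, then $Q^n\to Q$.
\item Let $\fa,\fm$ be bounded non-negative forms on a real Hilbert space,
with coercive sum, and let $\pi$ be a bounded linear map into $X$. Then
$\min\{\fa[U]+z\fm[U]:\pi U=\xi\}$ is a passive joint. In particular,
$Q^J\in\cP$.
\item A dense subset of $\cP(Z)$ is formed by the joints
\begin{equation}\label{eq:finite}
 Q_z(\xi)=\min_{\zeta\in\bR^{6m}}\big(q(\xi,\zeta)+z|\zeta|^2\big),
\end{equation}
where $m\ge1$ and $q$ is a finite non-negative quadratic form which is
unchanged when an element of $Z$ is added to $\xi$.
\end{enumerate}
\end{lem}

\section{Joint conditions and their realization}

\subsection{The classification}

Fix a vertex together with the directions and cross-sections of its beams.

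\begin{thm}\label{thm:main}
Let $r=r_\eps$. The limits of the responses of joints of size $r$, along
sequences $\eps\to0$, form exactly the set
\begin{enumerate}[(i)]
\item $\cP$, if $\eps^{2/5}\ll r\ll1$;
\item $\cP(\Zrot)$, if $\eps^{2/3}\ll r\ll\eps^{2/5}$;
\item $\cP(\Zrig)$, if $\eps^{3/4}\ll r\ll\eps^{2/3}$.
\end{enumerate}
In each case, every member of the set is the limit of $Q^{J_\eps}$ as
$\eps\to0$ for a family of connected joints $J_\eps$.
\end{thm}

\begin{remark}
The two thresholds have a mechanical meaning. At $r=\eps^{2/3}$ the mass of a
solid ball of radius $r$ becomes comparable with the mass of a beam, as in the
scalar problem \cite{KZ,EP05}. At $r=\eps^{2/5}$ the same happens to the
moment of inertia. Once a ball exceeds a threshold it can act as a support.
The joints in (iii) have negligible mass, but their conditions may still
depend on $z$, because levers amplify the inertia of light parts. This is the
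principle of the inerter \cite{Smi}.
\end{remark}

\begin{remark}
Nothing similar holds for the Neumann Laplacian. There, replacing a function
by its absolute value does not increase the energy, and every limit inherits
this property. Even the condition $u_1=-u_2$ is therefore excluded.
\end{remark}

The proof has an algebraic part, in which a linkage computes given linear
functionals, and an analytic part, in which the linkage is made out of the
material.

\subsection{Networks of blocks and wires}\label{sec:networks}

An oriented line with unit direction $\vec n$ defines the functional
$\fl(\rho)=\vec n\cdot\rho(p)$ on $\cR$, which does not depend on the point
$p$ of the line. We identify the line with this functional.

A \textbf{network} is a finite set of blocks and wires. The wire $j$ joins two
different blocks $i(j)$ and $i'(j)$, lies on a line $\fl_j$, and has a
stiffness $k_j>0$. If each block $i$ performs a motion $\rho_i\in\cR$, the
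elongations of the wires and the energy are
\[
 \Delta_j=\fl_j\big(\rho_{i(j)}-\rho_{i'(j)}\big),\qquad
 D(\rho)=\sum_jk_j\Delta_j^2 .
\]
We consider families of networks, indexed by a parameter tending to zero, in
which only the lines vary, and the lines converge.

\begin{lem}\label{lem:gates}
Let $f_1,\dots,f_K$ be linear functionals of $(\rho_i-\rho_0)_{i=1}^N$ which
depend on the parameter and converge. There is a family of connected networks,
consisting of the \textbf{terminal} blocks $0,\dots,N$ and some
\textbf{hidden} blocks, and a linear map $H$, with the following properties.
\begin{enumerate}[(i)]
\item The minimum of $D$ over the hidden motions is $(1+o(1))\sum_kf_k^2$,
uniformly in the terminal motions.
\item If the terminal motions are bounded and $D\to0$, then the hidden motions
equal $H(\rho_0,\dots,\rho_N)+o(1)$.
\end{enumerate}
All lines meet a prescribed open ball and depend continuously on the $f_k$.
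The incidences, the stiffnesses, the limiting lines and $H$ depend only on $N$
and the limits of the $f_k$.
\end{lem}

\begin{proof}
We build one network for each functional and let the networks share their
terminal blocks. So consider a single functional $f$, and write
$\tilde\rho_P=\rho_P-\rho_0$.

Fix a tetrahedron inside the ball. The lines of its six edges form a basis of
$\cR^*$, because a rigid motion annihilated by all of them vanishes at the
four vertices. Hence $f$ is a linear combination of the $6N$ coordinates
$\fl(\tilde\rho_i)$, where $\fl$ runs over the edges.

Let $\fl,\fl',\fl''$ be the three edges at a vertex $p$, with directions
$\vec n,\vec n',\vec n''$. Let $P,P'$ be blocks already constructed, and let
$\alpha,\alpha'\in\bR$. A \textbf{gate} is a new block $P''$ attached by six
wires:
\begin{itemize}
\item one to $P$ along $\fl$, and one to $P'$ along $\fl'$;
\item one to block $0$ along the line through $p$ with direction
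$\vec n''-\alpha\vec n-\alpha'\vec n'$;
\item three to block $0$ along the edges that do not contain $p$.
\end{itemize}
The third line is a non-zero multiple of $\fl''-\alpha\fl-\alpha'\fl'$. The
six lines therefore form a basis of $\cR^*$ for \emph{all} $\alpha,\alpha'$,
including zero. If the six elongations vanish, then
\begin{equation}\label{eq:gate}
 \fl''(\tilde\rho_{P''})=\alpha\,\fl(\tilde\rho_P)+\alpha'\fl'(\tilde\rho_{P'}).
\end{equation}

With $(\alpha,\alpha')=(1,0)$ and $P'=0$, a gate copies a quantity from one
edge to any adjacent edge. Two such gates copy it to any edge. Starting from
the quantity $0$, we take the $6N$ coordinates in turn. We copy the current
sum and the next coordinate to adjacent edges, and use a gate with $\alpha=1$
to add the required multiple of the coordinate. In the end we obtain a block
$P$ and an edge $\fl$ such that $\fl(\tilde\rho_P)=f$ whenever all gate wires
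are unstretched. We add one last wire from $P$ to block $0$ along $\fl$.

Let $\Delta$ be the vector of elongations of the gate wires. For fixed
terminal motions, the affine map from the hidden motions to $\Delta$ has a
block triangular linear part. Its diagonal blocks are invertible and converge
to invertible matrices. This proves (ii), with $H$ given by $\Delta=0$ in the
limiting network. It also shows that $\Delta$ can serve as the hidden
variable. The last wire then has elongation $f+c\cdot\Delta$, where the vector
$c$ converges to some $c^0$. Give all wires the stiffness $1+|c^0|^2$. Then
\[
 \min D=(1+|c^0|^2)\min_\Delta\big(|\Delta|^2+(f+c\cdot\Delta)^2\big)
 =\frac{1+|c^0|^2}{1+|c|^2}\,f^2 . \qedhere
\]
\end{proof}

We now make such a family of networks out of the material. Choose pairwise
disjoint closed segments, one on each limiting line. Place a small ball at
each end of each segment, and assign the two balls to the two blocks that the
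wire should join. Further disjoint balls may be assigned to the blocks at
will. In three dimensions the balls of each block can be connected by thin
tubes which avoid everything else. We obtain smooth connected domains $B_i$
with disjoint closures, such that each segment meets $\bigcup_i\overline{B_i}$
only in its own two balls. The $B_i$ do not depend on the parameter.

Let $L_j$ be the length of the part of segment $j$ outside the balls, and
define $\beta_j$ by $Y\pi\beta_j^2/L_j=k_j$. The wire $j$ is the circular
cylinder of radius $\beta_jt$ around this segment, carried onto the actual
line $\fl_j$ by a Euclidean motion which depends continuously on the line and
tends to the identity. Let $\cN$ be the union of the blocks and wires. The
wires cross the spheres transversally, so $\cN$ is a connected Lipschitz
domain when $t$ and the parameter are small.

\begin{lem}\label{lem:wires}
Let $t\ll\sigma\ll1$, and put $\fa^\sharp[U]=(\sigma t)^{-2}\int_\cN W(U)$.
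\begin{enumerate}[(i)]
\item Suppose that $\fa^\sharp[U]+\|U\|^2_{L^2(\cN)}$ is bounded, and let
$\rho_i$ be the $L^2(B_i)$-projection of $U$ onto $\cR$. Then
\begin{equation}\label{eq:masslim}
 \|U\|^2_{L^2(\cN)}=\sum_i\|\rho_i\|^2_{L^2(B_i)}+o(1)
\end{equation}
and $\sigma^{-2}D(\rho)\le\fa^\sharp[U]+o(1)$.
\item Suppose that $\rho$ and $\sigma^{-2}D(\rho)$ are bounded. There is
$U\in H^1(\cN;\bR^3)$, depending linearly on $\rho$ and equal to $\rho_i$ on
$B_i$, which satisfies \eqref{eq:masslim} and
$\fa^\sharp[U]\le\sigma^{-2}D(\rho)+o(1)$.
\end{enumerate}
\end{lem}

In this scaling the bending stiffness of a wire is of order $t^2/\sigma^2$ and
its own lowest eigenvalue is of order $\sigma^{-2}$. The condition
$t\ll\sigma\ll1$ makes both harmless. The proof is given in
Appendix~\ref{app:wires}.

\subsection{Proof of the classification}

We place the vertex at the origin. We need one more estimate, which is proved
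after Lemma~\ref{lem:sections}. Consider a tube of thickness $\eps$ and length
$O(r)$ along a ray from the origin, inside a joint $J$. To a port of this tube
we associate the rigid motion prescribed there. To a subdomain $B\subset J$
which contains a slab of the tube, and has a bounded constant in
\eqref{eq:Korn}, we associate $\rho_B$. Then
\begin{equation}\label{eq:stub}
 \text{the data $(g,\omega)$ of any two such motions differ by at most }
 C\sqrt r\;\fa_J[U]^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be $\{0\}$, $\Zrot$ or $\Zrig$ in the three cases, and let $P_Z$ be
the orthogonal projector onto $Z$.

\emph{Step 1: necessity.} All limits are passive by Lemma~\ref{lem:passive}.
A joint lies in the ball of radius $3r$. Using a rigid motion $(g,\omega)$ as
a test function in \eqref{eq:response}, we get for the corresponding
$\xi\in\Zrig$
\[
 Q^J_z(\xi)\le Cz\,\eps^{-2}\big(r^3|g|^2+r^5|\omega|^2\big).
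\]
This tends to zero if $\xi\in Z$. By Lemma~\ref{lem:passive}(i), every limit
belongs to $\cP(Z)$.

For the converse, Lemma~\ref{lem:passive} and a diagonal argument reduce the
problem to a joint $Q$ of the form \eqref{eq:finite}. We will construct joints
$J=J_\eps$ such that $Q_z^J(\xi)\to Q_z(\xi)$ for all $\xi$ and $z$.

\emph{Step 2: scales.} Choose $\delta$ with
$\eps^{3/4}\ll\delta\ll\min(r,\eps^{2/3})$, and put
\[
 \mu=\delta^{3/2}/\eps,\qquad \sigma=\mu\delta,\qquad t=\eps^2/\delta^{3/2}.
\]
Then $\mu\to0$, $\sigma t=\eps\delta$ and $t/\sigma=\eps^3/\delta^4\to0$. The
central part of the joint will be $\delta\cN$ for a suitable network. The
substitution $U^\sharp(p)=\mu U(\delta p)$ gives
\begin{equation}\label{eq:scale}
 \fa_{\delta\cN}[U]=\fa^\sharp[U^\sharp],\qquad
 \fm_{\delta\cN}[U]=\|U^\sharp\|^2_{L^2(\cN)} .
\end{equation}
It turns the rigid motion with data $(g,\omega)$ into
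$\mu g+\sigma\,\omega\times p$.

\emph{Step 3: the network.} The terminal blocks are a hub $B_0$, one block
$B_e$ for each incident edge, and $m$ resonators $B_a$. Write
\[
 \tilde q(\xi,\zeta):=q(\xi,\zeta)+|P_Z\xi|^2
 =\sum_k\big(\phi_k(\xi)+\phi_k'(\zeta)\big)^2
\]
with linear functionals $\phi_k,\phi_k'$. For motions of the terminal blocks,
define $A_e,A_e'\in\bR^3$ by $\rho_e-\rho_0=A_e+A_e'\times p$, and put
$\zeta=\Theta\big((\rho_a-\rho_0)_a\big)$. Here $\Theta:\cR^m\to\bR^{6m}$ is an
isomorphism to be chosen shortly. Apply Lemma~\ref{lem:gates} to
\[
 f_k=\phi_k\big((\delta A_e,A_e')_e\big)+\sigma\phi'_k(\zeta).
\]
Suppose that $\rho_e$ and $\rho_0$ are the rescaled versions of motions with
data $\xi_e$ and $\xi_0$. Regard $\xi_0$ as an element of $\Zrig$. Since
$\mu\delta=\sigma$, we have
\begin{equation}\label{eq:fk}
 \sigma^{-2}\sum_kf_k^2=\tilde q(\xi-\xi_0,\zeta).
\end{equation}

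The limits of the $f_k$ do not involve $\Theta$. We may therefore fix the
domains $B_i$ and the map $H$ first. Let the hub and the blocks $B_e$ be at
rest, let the resonators move arbitrarily, and let the hidden blocks move
according to $H$. Then $\sum_i\|\rho_i\|^2_{L^2(B_i)}$ is a positive definite
form on $\cR^m$. We choose $\Theta$ so that this form equals $|\zeta|^2$.

\emph{Step 4: the joint.} Take the rays from the origin along the incident
edges, and one more ray, which we assign to the hub. We build the network in a
ball disjoint from these rays, with one exception: each of the blocks $B_e$
and $B_0$ reaches out to a small ball centred on its own ray. The half-line
beyond the centre of that ball is kept clear of all other parts.

The joint $J$ consists of $\delta\cN$ and of the tubes of the beams, each
running from the centre of its ball in $\delta B_e$ to its port. In cases (i)
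and (ii) we add an \textbf{anchor}. This is a ball of radius $c_0r$ centred on
the extra ray at distance $r/2$ from the origin, with $c_0$ small and fixed.
It is connected to $\delta B_0$ by a circular tube of radius $\eps$ along the
ray. Since $\eps\ll\delta\ll r$, the set $J$ is a connected joint of size $r$
for small $\eps$.

\emph{Step 5: upper bound.} Given $\xi$ and $z$, let $\zeta$ be the minimizer
in \eqref{eq:finite}, and put $\xi_0=P_Z\xi$. Move the blocks $B_e$ and $B_0$
according to the data $\xi_e$ and $\xi_0$, and the resonators according to
$\zeta$. Let the hidden motions minimize $D$. By \eqref{eq:fk} and
Lemma~\ref{lem:gates},
\[
 \sigma^{-2}D\to\tilde q(\xi-\xi_0,\zeta)=q(\xi,\zeta).
\]
The motions $\rho_e,\rho_0$ are $O(\mu)$, so the total mass
$\sum_i\|\rho_i\|^2_{L^2(B_i)}$ tends to $|\zeta|^2$.

Take the field given by Lemma~\ref{lem:wires}(ii), undo the scaling, and
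extend it rigidly to the tubes and the anchor. The extension has no strain.
Its mass on the tubes is $O(r)$. Its mass on the anchor is
$O(\eps^{-2}(r^3|g_0|^2+r^5|\omega_0|^2))$, which tends to zero because
$\xi_0\in Z$. Hence $\limsup Q_z^J(\xi)\le Q_z(\xi)$.

\emph{Step 6: lower bound.} Let $U$ be the minimizer in \eqref{eq:response}.
Its energy is bounded by Step 5. Let $\rho_i$ be the projections of $U^\sharp$
on the blocks; they are bounded. Let $\xi^\eps$, $\xi_0^\eps$, $\zeta^\eps$ be
the corresponding quantities from Step 3. Then $\zeta^\eps$ is bounded, and
$\xi^\eps\to\xi$ by \eqref{eq:stub}.

We claim that $\operatorname{dist}(\xi_0^\eps,Z)\to0$. In case (iii) this
distance is zero. Otherwise, let $(g,\omega)$ be the data of the projection of
$U$ on the anchor. The bound on $\fm_J[U]$ gives
$r^3|g|^2+r^5|\omega|^2\le C\eps^2$. Thus $g\to0$ in case (ii), and
$(g,\omega)\to0$ in case (i). The claim follows from \eqref{eq:stub}.

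By Lemmas~\ref{lem:wires}(i) and~\ref{lem:gates}(i), together with
\eqref{eq:scale} and \eqref{eq:fk},
\[
 \tilde q(\xi^\eps-\xi_0^\eps,\zeta^\eps)\le\fa_J[U]+o(1).
\]
The left side dominates $|P_Z(\xi^\eps-\xi_0^\eps)|^2$, so the claim shows
that $\xi_0^\eps$ is bounded. It follows that
$q(\xi^\eps-\xi_0^\eps,\zeta^\eps)=q(\xi,\zeta^\eps)+o(1)$, and that
$\rho_0,\rho_e\to0$. Lemma~\ref{lem:gates}(ii), equation \eqref{eq:masslim}
and the choice of $\Theta$ now give $\fm_J[U]\ge|\zeta^\eps|^2-o(1)$.
Therefore
\[
 Q^J_z(\xi)\ge q(\xi,\zeta^\eps)+z|\zeta^\eps|^2-o(1)\ge Q_z(\xi)-o(1).
 \qedhere
\]
\end{proof}

\section{From joints to frames}

\subsection{Validity of the frame model for arbitrary joints}

Let $Q=(Q_\vt)$ be a choice of a passive joint at every vertex. For $z>0$,
define a self-adjoint operator $G_\eps(z;Q)$ on $L^2(\Gamma;\bR^4)$, with the
norm $\|\cdot\|_\eps$, by
\begin{equation}\label{eq:G}
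 \langle f,G_\eps(z;Q)f\rangle_\eps=\sup_\Psi\Big\{2\langle f,\Psi\rangle_\eps
 -h_\eps[\Psi]-z\|\Psi\|_\eps^2-\sum_\vt Q_{\vt,z}(\xi_\vt(\Psi))\Big\}.
\end{equation}
It solves the frame equations with the conditions \eqref{eq:condition}. If
these do not depend on $z$, it is the resolvent of the frame Hamiltonian.

For a solid $\Omega$, let $\cI\Psi$ be equal to $g+\eta\,\vec i\times s$ on
the beams and to zero on the joints. The operator
\[
 R_\Omega(z)=\cI^*(\eps^{-2}L_\Omega+z)^{-1}\cI ,
\]
with the adjoint taken with respect to $\fm_\Omega$ and $\|\cdot\|_\eps$, is
the resolvent of the solid as seen by loading and observing the beams. Write
$Q^\Omega=(Q^{J_\vt})$ for the responses of the joints of $\Omega$.

\begin{thm}\label{thm:reduction}
For every solid $\Omega$ of thickness $\eps$ with joints of size $r$,
\[
 \|R_\Omega(z)-G_\eps(z;Q^\Omega)\|\le C\big(\sqrt r+\eps/r\big).
\]
The constant depends only on $z$, the material, and $\Gamma$ with its
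cross-sections.
\end{thm}

\begin{remark}
Suppose that $J_\vt$ is the union of the tubes and of $\vt+\eps B$, where $B$
is a fixed Lipschitz domain and $\vt+\eps B$ contains the first slab of every
tube. Then \eqref{eq:stub} shows that the response tends to the rigid joint,
in agreement with \cite{LeD,NS,Gri}. The point of
Theorem~\ref{thm:reduction} is that its constant is the same for all joints.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\|f\|_\eps=1$. It suffices to compare \eqref{eq:G} with
\begin{equation}\label{eq:R}
 \langle f,R_\Omega(z)f\rangle_\eps
 =\max_U\big\{2\fm_\Omega(\cI f,U)-\fa_\Omega[U]-z\fm_\Omega[U]\big\}.
\end{equation}
Both maximizers have total energy at most $1/z$. By \eqref{eq:trace}, for a
field $\Psi$ of bounded energy the parts of the edges within distance $2r$ of
the vertices contribute $O(r)$ to $\|\Psi\|^2_\eps$ and $O(\sqrt r)$ to
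$\langle f,\Psi\rangle_\eps$.

Let $\Psi$ be the maximizer in \eqref{eq:G}. The differential equations on the
edges show that $v''''$, $w''''$, $u''/\eps$ and $\eta''$ are bounded in
$L^2$. Hence $(\omega',u'/\eps)$ is bounded in $H^1$. Use the field of
Lemma~\ref{lem:beam}(ii) on the beams, and the minimizer of
\eqref{eq:response} with the data $\xi_\vt(\Psi)$ in each joint. These agree
on the ports. They form a test function for \eqref{eq:R} which shows that
\eqref{eq:R} is at least \eqref{eq:G} minus $C(\sqrt r+\eps/r)$.

Conversely, let $U$ be the maximizer in \eqref{eq:R}. Near each end of each
edge, the tube between the distances $r$ and $2r$ contains at least
$r/(2\eps)$ disjoint slabs. Choose one on which $\fa[U]\le C\eps/r$. Let
$\rho$ be the projection of $U$ onto $\cR$ on this slab. Let $\chi(x)$ be
affine on the slab, equal to $1$ on the side of the vertex and to $0$ on the
other side. We define two fields.
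\begin{itemize}
\item On the joint, $U'$ equals $U$ up to the slab, $\rho+\chi(U-\rho)$ on the
slab, and $\rho$ from there to the port.
\item On the full tube $T_e(0,\ell_e)$, $U''$ equals $\rho$ from the vertex to
the slab, $\rho+(1-\chi)(U-\rho)$ on the slab, and $U$ between the two chosen
slabs of the edge.
\end{itemize}
By \eqref{eq:Korn}, the strain energies of $U'$ and $U''$ add up to at most
$\fa_\Omega[U]+C\eps/r$, and $\fm[U-\rho]\le C\eps^4$ on the slabs.

Apply Lemma~\ref{lem:beam}(i) to $U''$. We get a field $\Psi$ whose end data
are the motions $\rho$, that is, the port values of $U'$. Let $N$ be the sum
of $(\fa+\fm)[U'']$ over the tubes. Then
$h_\eps[\Psi]+\|\Psi\|_\eps^2\le CN$. By \eqref{eq:trace}, each $\rho$ has
mass at most $CrN$ on the corresponding end piece of length $2r$. Thus
$N\le C(z)+CrN$, and $N$ is bounded because $r$ is small. Consequently the
masses of $U'$ and $U''$ add up to at most $\fm_\Omega[U]+Cr$. Using $U'$ as a
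test function in \eqref{eq:response}, we obtain
\[
 h_\eps[\Psi]+z\|\Psi\|^2_\eps+\sum_\vt Q_z^{J_\vt}(\xi_\vt(\Psi))
 \le\fa_\Omega[U]+z\fm_\Omega[U]+C(r+\eps/r).
\]
Since $U''=U$ on the beams, Lemma~\ref{lem:beam}(i) also gives
$\langle f,\Psi\rangle_\eps=\fm_\Omega(\cI f,U)+O(\sqrt r)$. This proves the
opposite inequality.
\end{proof}

\subsection{All limits of a frame}

As $\eps\to0$ the beams become inextensible and their torsion loses its
inertia. We therefore consider loads $f\in L^2(\Gamma;\bR^3)$ without torque,
and let $R^\flat_\Omega(z)$ be the compression of $R_\Omega(z)$ to this space.
The operator $G_0(z;Q)$ of the \textbf{ideal frame} is defined on the same
space by \eqref{eq:G}, with the constraint $u'=0$ and without the term
$\eps^2I_e\eta^2$ in the norm. It is compact, because the energy controls $g$
in $H^1$.

We call $Q$ \textbf{non-degenerate} if the following two conditions hold.
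Neither depends on $z$.
\begin{enumerate}
\item[(N1)] There is no self-stress: as the $\xi_\vt$ range over the vectors
with $Q_{\vt,z}(\xi_\vt)<\infty$, the elongations
$\vec i_e\cdot(g_e(\vt_e^t)-g_e(\vt_e^o))$ take all values in $\bR^E$.
\item[(N2)] There is no \textbf{free spin}, that is, no non-zero field with
$g=0$, with $\eta$ constant on each edge, and with all
$Q_{\vt,z}(\xi_\vt)=0$.
\end{enumerate}

\begin{thm}\label{thm:frames}
Let $\eps\ll r\ll1$. Convergence of operators below is in norm, for every
$z>0$.
\begin{enumerate}[(i)]
\item If $Q^{\Omega_\eps}\to Q$ and $Q$ is non-degenerate, then
$R^\flat_{\Omega_\eps}(z)\to G_0(z;Q)$.
\item If $r\gg\eps^{2/5}$, then for every $Q$, degenerate or not, there are
solids $\Omega_\eps$ with $R^\flat_{\Omega_\eps}(z)\to G_0(z;Q)$.
\item For every solid $\Omega$ there are passive joints $\hat Q$ such that
\[
 \|R_\Omega^\flat(z)-G_0(z;\hat Q)\|\le C(\sqrt r+\eps/r),
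\]
with $C$ as in Theorem~\ref{thm:reduction}.
\end{enumerate}
Consequently, the set of all limits of the functions $R^\flat_\Omega(\cdot)$
is the closure of the set of ideal frames $G_0(\cdot\,;Q)$ with passive
joints.
\end{thm}

\begin{remark}
To see why a closure appears, suppose that at both ends of a beam $e$ the
joints force a lateral displacement of a neighbouring beam to equal
$\eta_e/n$. As $n\to\infty$, the beam $e$ turns into a rigid drive shaft which
couples the two joints directly. Conditions (N1) and (N2) exclude limits of
this kind.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
(i) Write $Q^\eps=Q^{\Omega_\eps}$. By Theorem~\ref{thm:reduction} and the
compactness of $G_0$, it suffices to prove that
\[
 \langle f_\eps,G_\eps(z;Q^\eps)f_\eps\rangle_\eps\to\langle f,G_0(z;Q)f\rangle
\]
whenever $f_\eps\to f$ weakly in $L^2(\Gamma;\bR^3)$.

The maximizers $\Psi_\eps$ have bounded energy. Their components $\eta$ are
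bounded as well. Otherwise we could divide $\Psi_\eps$ by $\sup|\eta|$ and, by
Lemma~\ref{lem:passive}(i), obtain a free spin in the limit. So a subsequence
converges weakly to a field with $u'=0$. Lower semicontinuity gives the upper
bound.

For the lower bound, take $\Psi$ with $u'=0$ and finite energy, and write
$\xi_\vt(\Psi)=\cC_\vt(z)F_\vt$. The linear maps which send $(F_\vt)$ to the
elongations of $(\cC^\eps_\vt(z)F_\vt)$ converge, and by (N1) their limit is
surjective. Hence there are $F^\eps_\vt\to F_\vt$ such that the data
$\xi_\vt^\eps=\cC^\eps_\vt(z)F^\eps_\vt$ have zero elongations. They satisfy
\[
 Q^\eps_{\vt,z}(\xi^\eps_\vt)=F^\eps_\vt\cdot\xi^\eps_\vt-|\xi^\eps_\vt|^2
 \to Q_{\vt,z}(\xi_\vt(\Psi)).
\]
Adding to $\Psi$ cubic polynomials that tend to zero, we obtain test fields
with these end data and with $u'=0$. This gives the lower bound.

(ii) At every vertex, replace the measure $\Sigma$ by
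\[
 \Sigma^n=(1-\tfrac1n)\Sigma+\tfrac1n\bI\delta_\infty
 \quad\text{or by}\quad
 \Sigma^{n,k}=(1-\tfrac1k)\Sigma^n+\tfrac1k\bI\delta_0,\qquad n,k\ge2.
\]
The forms $Q^{n,k}_z$ are finite and positive definite, so $Q^{n,k}$ is
non-degenerate. By (i) and Theorem~\ref{thm:main}, $G_0(\cdot\,;Q^{n,k})$ is a
limit of solids.

As $k\to\infty$, the forms $Q_z^{n,k}$ decrease to $Q_z^n$. Hence the suprema
defining $G_0(z;Q^{n,k})$ increase to the supremum defining $G_0(z;Q^n)$. As
$n\to\infty$, the forms $Q^n_z$ increase to $Q_z$, and they all have the same
kernel as $Q_z$. They therefore have the same free spins. On a complement of
the free spins the total energies are coercive, uniformly in $n$. Passing to a
weak limit of the maximizers, we find that $G_0(z;Q^n)\to G_0(z;Q)$ weakly.
All these operators lie between $0$ and the compact operator $G_0(z;0)$, so
both limits hold in norm.

Finally, compressed resolvents satisfy
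$\|R^\flat_\Omega(z)-R^\flat_\Omega(z')\|\le|z-z'|/(zz')$. This estimate
passes to all the limits above. A diagonal argument over rational $z$
completes the proof.

(iii) We move the axial compliance and the torsional inertia of each beam into
the joint at its origin. Let $\iota_e\in X$ be the unit translation of the end
of $e$ in the direction $\vec i_e$, and put
\[
 \hat Q_{\vt,z}(\xi)=\min_{(x_e)}\Big\{Q_z^{J_\vt}\Big(\xi-\sum_ex_e\iota_e\Big)
 +\sum_e\Big(\frac{c_ex_e^2}{\eps^2\ell_e}
 +z\eps^2I_e\ell_e(\vec i_e\cdot\omega_e)^2\Big)\Big\},
\]
where $e$ runs over the edges with origin $\vt$. This joint is passive by
Lemma~\ref{lem:passive}(ii).

Given $\Psi$, replace $u$ on each edge by the constant $u(\ell_e)$, and take
$x_e=u(\ell_e)-u(0)$. Conversely, given a field with constant $u$ and the
minimizing numbers $x_e$, replace $u$ by $u-x_e(1-x/\ell_e)$. Neither
operation increases the strain energy or changes the data seen by $Q^{J_\vt}$.
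For bounded energy, $u$ and $\eps\eta$ oscillate by $O(\eps)$ on each edge, so
the mass and load terms change by $O(\eps)$. Hence $G_0(z;\hat Q)$ differs by
$O(\eps)$ from the compression of $G_\eps(z;Q^\Omega)$, and
Theorem~\ref{thm:reduction} applies.

The last assertion follows from (ii) and (iii) by another diagonal argument.
\end{proof}

\section{Spectral design by example}

\subsection{General strategy}\label{sec:strategy}

The networks of Section~\ref{sec:networks} can be used without any beams. Take
terminal blocks $0,\dots,m$, put $t=\sigma^2$, and apply Lemma~\ref{lem:gates}
to $f_k=\sigma\phi_k$. Here $\phi=(\phi_k)$ is a list of linear functionals on
$\cR^{m+1}$ which vanish when all the motions are equal. The list may depend
on $\sigma$, provided that it converges. The limits of the $f_k$ are zero, so
the blocks $B_i$ and the map $H$ do not depend on $\phi$. Neither does the
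positive definite form
\[
 M(\rho_0,\dots,\rho_m)=\sum_i\|\rho_i\|^2_{L^2(B_i)},
\]
in which the sum is over all blocks and the hidden motions are given by $H$.

Let $\rho(U)\in\cR^{m+1}$ be the list of projections of $U$ on the terminal
blocks. By Lemmas~\ref{lem:gates} and~\ref{lem:wires}, for fields with bounded
$\fa^\sharp[U]+\|U\|^2$ we have
\begin{equation}\label{eq:discrete}
 \|U\|^2=M(\rho(U))+o(1),\qquad \fa^\sharp[U]\ge|\phi(\rho(U))|^2-o(1).
\end{equation}
There is also a linear extension $\rho\mapsto U$ for which both relations are
asymptotic equalities. By the min-max principle, the first $6(m+1)$
eigenvalues of $(\sigma t)^{-2}L_\cN$ converge to the eigenvalues of the
limiting form $|\phi|^2$ relative to $M$, and the next eigenvalue tends to
infinity. The operator $(\sigma t)^{-2}L_\cN$ is unitarily equivalent to the
Lam\'e operator of the dilated domain $\sigma t\,\cN$.

\subsection{Example: a solid with prescribed eigenvalues}

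\begin{thm}\label{thm:CdV}
Let $0<\lambda_1\le\dots\le\lambda_N<\Lambda$. There is a bounded connected
Lipschitz domain $\Omega\subset\bR^3$ such that the eigenvalues of $L_\Omega$
below $\Lambda$, counted with multiplicity, are exactly $0$ (six times) and
$\lambda_1,\dots,\lambda_N$.
\end{thm}

\begin{proof}
We use the stability argument of Colin de Verdi\`ere \cite{CdV}. Take $6m>N$.
Let $\mathcal F$ be the $M$-orthogonal complement in $\cR^{m+1}$ of the common
rigid motions, with the inner product $M$, and let $P$ be the orthogonal
projector onto $\mathcal F$. Let $K_0$ be a symmetric operator on $\mathcal F$
with the eigenvalues $\lambda_1,\dots,\lambda_N,\Lambda,\dots,\Lambda$. Fix a
closed ball $\mathcal B$ of positive definite operators centred at $K_0$. For
$K\in\mathcal B$, let $\cN_\sigma(K)$ be the domain built from
$\phi=K^{1/2}P$, written in an orthonormal basis of $\mathcal F$.

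Let $\mathcal E$ be the span of the eigenfunctions of $\cN_\sigma(K)$ numbered
$7,\dots,6m+6$. The statements of Section~\ref{sec:strategy} apply to every
convergent sequence $K_\sigma$, so they are uniform in $K\in\mathcal B$. The
space $\mathcal E$ is orthogonal to the rigid motions. By \eqref{eq:discrete},
the map $U\mapsto P\rho(U)$ from $\mathcal E$ to $\mathcal F$ is therefore
asymptotically isometric. We use the orthogonal factor of its polar
decomposition to carry the restriction of $(\sigma t)^{-2}L_\cN$ to a
symmetric operator $\Phi_\sigma(K)$ on $\mathcal F$.

By \eqref{eq:discrete}, $\Phi_\sigma(K)\ge K-o(1)$. The convergence of the
eigenvalues gives
$\operatorname{tr}\Phi_\sigma(K)\to\operatorname{tr}K$. Together these imply
that $\Phi_\sigma(K)\to K$ uniformly on $\mathcal B$.

Fix a small $\sigma$. A small change of $K$ moves the wires slightly, and they
cross the blocks transversally. The domains for nearby $K$ are thus related by
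diffeomorphisms that are $C^1$-close to the identity. The eigenvalues
belonging to $\mathcal E$ are separated from the rest of the spectrum, so
$\Phi_\sigma$ is continuous. The map $K\mapsto K_0+K-\Phi_\sigma(K)$ sends
$\mathcal B$ into itself, and Brouwer's theorem gives a $K$ with
$\Phi_\sigma(K)=K_0$. Take $\Omega=\sigma t\,\cN_\sigma(K)$.
\end{proof}

\subsection{Example: a periodic solid with prescribed bands}

Let $\Omega$ be periodic with respect to a cubic lattice $b\bZ^3$. Its band
functions $\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots$, where
$\theta\in\bR^3/2\pi\bZ^3$, are the eigenvalues of the Lam\'e operator on the
fields satisfying $U(p+bn)=e^{i\theta\cdot n}U(p)$ for $n\in\bZ^3$. They are
continuous, even and non-negative, and $\lambda_3(0)=0$ because of the three
translations. Up to uniform approximation there is no other restriction.

\begin{thm}\label{thm:bands}
Let $N\ge3$, and let $0\le\lambda_1^*\le\dots\le\lambda_N^*<\Lambda$ be
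continuous even functions on $\bR^3/2\pi\bZ^3$ with $\lambda_3^*(0)=0$. For
every $\gamma>0$ there is a connected Lipschitz domain, periodic with respect
to some cubic lattice, such that for all $\theta$
\[
 |\lambda_j(\theta)-\lambda_j^*(\theta)|<\gamma\quad(j\le N),\qquad
 \lambda_{N+1}(\theta)>\Lambda .
\]
\end{thm}

In particular, one material suffices to open complete band gaps arbitrarily
close to any finite family of disjoint compact intervals in $(0,\infty)$.

\begin{proof}
Take $6m>N$ and disjoint closed balls $D_1,\dots,D_m$ in the open unit cube.
Identify their motions $\cR^m$ with $\bR^{6m}$ by a basis which is orthonormal
in $L^2(\bigcup_aD_a)$ and whose first three vectors are common translations.
Let $\iota(g)\in\bR^{6m}$ be the common translation by $g$. Let $F(\theta)$ be
the diagonal matrix whose squared entries are
$\lambda^*_1(\theta),\dots,\lambda_N^*(\theta),\Lambda+1,\dots,\Lambda+1$,
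with non-negative entries.

For a motion of all the balls $D_a+n$, let $\rho(n)\in\bR^{6m}$ be the motion
of the cell $n$, translated back to the cell $0$. We first find a
trigonometric polynomial $\hat F(\theta)=\sum_nF_ne^{i\theta\cdot n}$ with
real coefficients, as close to $F$ as we wish, such that
\[
 \phi=\sum_nF_n\rho(n)
\]
vanishes on rigid motions of the whole space. Start with a Fej\'er mean of
$F$. Since $F(0)\iota(g)=0$, a small change of $F_0$ gives
$\hat F(0)\iota(g)=0$ for all $g$. The value of $\phi$ on $g+\omega\times p$
is then a linear function $\psi(\omega)$. Let $e_1,e_2,e_3$ be the standard
basis, and choose real matrices $A_j$ with
$A_j\iota(g)=-\frac12\psi(e_j\times g)$. Add the term
\[
 \frac1k\sum_{j=1}^3\big(e^{ik\theta_j}-1\big)A_j
\]
to $\hat F$. It is small for a large integer $k$. It changes the value of
$\phi$ by $\sum_jA_j\iota(\omega\times e_j)=-\psi(\omega)$, as required.

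Apply Lemma~\ref{lem:gates} to the components of $\sigma\phi$. The terminal
blocks are $B_a+n$, where $B_a\supset D_a$ and $n$ runs over a finite set
containing $0,e_1,e_2,e_3$ and the support of $(F_n)$. Choose the segments and
their end balls in the unit cube, away from the $D_a$. An end ball that
belongs to $B_a+n$ is translated by $-n$ and assigned to $B_a$. Connect the
balls of each block by thin tubes whose projections to $\bR^3/\bZ^3$ are
embedded and avoid everything else; this is possible by general position. Let
$\cN$ be the union of all integer translates of the blocks and wires. It is
connected, because the terminal blocks include $B_a+e_j$.

One period contains finitely many blocks and wires. The proof of
Lemma~\ref{lem:wires} treats them one at a time, so it applies to the real and
imaginary parts of quasi-periodic fields. For these,
$\rho(n)=e^{i\theta\cdot n}\rho(0)$. We apply the argument of
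Section~\ref{sec:strategy} to convergent sequences $\theta_\sigma$. It shows
that the first $6m$ band functions of $\sigma t\,\cN$ converge uniformly to
the eigenvalues of $|\hat F(\theta)\rho|^2$ relative to a mass form
$M_\theta$ on $\mathbb C^{6m}$.

The form $M_\theta(\rho)$ equals $|\rho|^2$ plus the contribution of the parts
of the blocks outside the $D_a$. The map $H$ does not depend on the shapes of
the blocks. By making the end balls small and the tubes thin, we can therefore
make this contribution an arbitrarily small multiple of $|\rho|^2$, uniformly
in $\theta$. The limiting eigenvalues are then as close as we wish to those of
$F(\theta)^2$.
\end{proof}

\section{Outlook}\label{sec:outlook}

Theorem~\ref{thm:main} does not cover the critical sizes
$r\asymp\eps^{2/3}$ and $r\asymp\eps^{2/5}$. There the mass or the moment of
inertia available to the joint is finite and should enter the answer. For
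$\eps\ll r\lesssim\eps^{3/4}$ we have shown only that the limits lie in
$\cP(\Zrig)$. The exponent $3/4$ comes from the bending stiffness of our
wires, and we do not expect it to be a true threshold.

Our joints are complicated, and the diagonal arguments give no rate of
convergence. It would be useful to know how many blocks a given condition
requires. Theorem~\ref{thm:frames} describes the solid as observed on its
beams; the full spectrum may also contain modes concentrated in the joints,
such as the slow motions of an anchor.

Finally, the whole discussion belongs to linear elasticity. Levers with large
ratios behave linearly only for very small displacements. It is natural to ask
which joint conditions remain realizable when the rotations are finite.

\appendix

\section{A single beam}

We drop the index $e$. The subscripts $0,1,2$ denote components along
$\vec i,\vec j,\vec k$, and $\perp$ denotes the last two together. The
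constants depend only on the material, on $S$ and on $\ell$. The test fields
used below come from the classical Saint-Venant solutions.

\begin{lem}\label{lem:sections}
Let $T$ be a tube of length at least $\eps$. To every $U\in H^1(T;\bR^3)$ one
can associate $\hat g,\hat\omega\in H^1$, whose values at $x$ are linear
functionals of the restriction of $U$ to the cross-section at $x$, so that the
following holds.
\begin{enumerate}[(i)]
\item If $U=g+\omega\times s$ on a cross-section, then
$(\hat g,\hat\omega)=(g,\omega)$ there. In general,
$|\hat g|^2+\eps^2|\hat\omega|^2\le C\int_S|U|^2dy$.
\item We have $\|\hat g'-\hat\omega\times\vec i\|_{L^2}^2\le C\eps^2\fa_T[U]$
and
\[
 \int\big(d|\hat\omega_0'|^2+a|\hat\omega_1'|^2+b|\hat\omega_2'|^2
 +\eps^{-2}c|\hat g_0'|^2\big)\,dx\le\fa_T[U].
\]
\item We have $\fm_T[U-\hat g-\hat\omega\times s]\le C\eps^4\fa_T[U]$.
\end{enumerate}
\end{lem}

\begin{proof}
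Let $\varphi_0$ be a minimizer in \eqref{eq:d}, and put
$\psi^0=\nabla\varphi_0+y^\perp$. This field is orthogonal to all gradients.
Hence $\int_S\psi^0=0$ and
$\int_S\psi^0\cdot y^\perp=\int_S|\psi^0|^2=d/\mu_L$. For $\alpha=1,2$, put
$m_\alpha=\int_Sy_\alpha^2$. Solving a Neumann problem, we find
$\psi^\alpha\in L^2(S;\bR^2)$ with
\[
 \int_S\psi^\alpha\cdot\nabla\varphi=\frac1{m_\alpha}\int_Sy_\alpha\varphi
 \qquad\text{for all }\varphi\in H^1(S).
\]
In particular, $\int_S\psi^\alpha_\beta=\delta_{\alpha\beta}$. After
subtracting a multiple of $\psi^0$ we also have
$\int_S\psi^\alpha\cdot y^\perp=0$. Define
\begin{gather*}
 \hat g_0=\frac1{|S|}\int_SU_0,\qquad
 \hat g_\alpha=\int_S\psi^\alpha\cdot U_\perp,\qquad
 \hat\omega_0=\frac{\mu_L}{\eps d}\int_S\psi^0\cdot U_\perp,\\
 \hat\omega_1=\frac1{\eps m_2}\int_Sy_2U_0,\qquad
 \hat\omega_2=-\frac1{\eps m_1}\int_Sy_1U_0 .
\end{gather*}
Then (i) is immediate.

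Write $\gamma=\nabla^sU$. Minimizing over the transverse strains, we get
\begin{equation}\label{eq:W}
 W(U)\ge Y\gamma_{00}^2+\mu_L|2\gamma_{0\perp}|^2,
\end{equation}
with equality if $\gamma_{\alpha\beta}=-\nu\gamma_{00}\delta_{\alpha\beta}$ for
$\alpha,\beta=1,2$. Here $\gamma_{00}=\partial_xU_0$ and
$2\gamma_{0\perp}=\eps^{-1}\nabla_yU_0+\partial_xU_\perp$. Testing the last
identity with the three fields $\psi$ gives
\[
 \int_S\psi^0\cdot2\gamma_{0\perp}=\frac{\eps d}{\mu_L}\hat\omega_0',\qquad
 \int_S\psi^1\cdot2\gamma_{0\perp}=\hat g_1'-\hat\omega_2,\qquad
 \int_S\psi^2\cdot2\gamma_{0\perp}=\hat g_2'+\hat\omega_1 .
\]
Now (ii) follows from \eqref{eq:W}, the Cauchy--Schwarz inequality, and
Bessel's inequality for $\gamma_{00}$ with respect to $1,y_1,y_2$.

The map $U\mapsto\hat g+\hat\omega\times s$ is bounded in $L^2$ and fixes
rigid motions. We obtain (iii) by applying \eqref{eq:Korn} on a covering of
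$T$ by slabs.
\end{proof}

Suppose that a slab of $T$ lies in a domain $B$. By H\"older's inequality and
\eqref{eq:Korn}, the mean of $|U-\rho_B|^2$ over the slab is at most
$C\eps^{-1}\|\nabla^sU\|^2_{L^2(B)}$. Let $g_B(x)$ be the value of $\rho_B$ on
the axis, and let $\omega_B$ be its rotation vector. By (i), on some
cross-section of the slab
\begin{equation}\label{eq:attach}
 |\hat g-g_B|^2+\eps^2|\hat\omega-\omega_B|^2
 \le C\eps^{-1}\|\nabla^sU\|^2_{L^2(B)} .
\end{equation}

\begin{proof}[Proof of \eqref{eq:stub}]
Measure $x$ from the vertex. The data of the cross-section at $x$, referred to
the vertex, are $(\hat g-x\,\hat\omega\times\vec i,\ \hat\omega)$. By
Lemma~\ref{lem:sections}(ii), their derivative has $L^2$ norm at most
$C\fa_J[U]^{1/2}$. So they vary by at most $C\sqrt r\,\fa_J[U]^{1/2}$. At a
port they equal the prescribed data. Since
$\|\nabla^sU\|^2_{L^2(B)}\le C\eps^4\fa_J[U]$, estimate \eqref{eq:attach}
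shows that at some cross-section they are within
$C\sqrt\eps\,\fa_J[U]^{1/2}$ of the data of $\rho_B$.
\end{proof}

\begin{lem}\label{lem:beam}
Let $T=T(0,\ell)$ and $\eps\le r\le\ell/10$.
\begin{enumerate}[(i)]
\item Suppose that $U\in H^1(T;\bR^3)$ is a rigid motion near each end. There
is a field $\Psi$ with these motions as its end data such that
\[
 h_\eps[\Psi]\le(1+C\eps)\,\fa_T[U],\qquad
 \fm_T[U-g-\eta\,\vec i\times s]\le C\eps^2(\fa_T+\fm_T)[U].
\]
\item Suppose that $\varkappa=(\omega',u'/\eps)$ satisfies
$\|\varkappa\|_{H^1}\le M$. There is a field $U$, depending linearly on
$\Psi$, which on $T(0,2r)$ and on $T(\ell-2r,\ell)$ equals the rigid motions
given by the end data of $\Psi$, and which satisfies
\[
 \fa_T[U]\le h_\eps[\Psi]+CM^2(r+\eps/r),\qquad
 \fm_T[U-g-\omega\times s]\le CM^2r^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $\chi\in C_c^\infty(0,\ell)$ with integral $1$. Let $\vec p\perp\vec i$
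be the vector with
$\vec p\times\vec i=\int_0^\ell(\hat g'-\hat\omega\times\vec i)_\perp\,dx$. Put
\[
 \omega=\hat\omega+\chi\vec p,\qquad
 g(x)=\hat g(0)+\int_0^x\big(\omega\times\vec i+\hat g_0'\,\vec i\big).
\]
These vectors define a field $\Psi$ with the same end data as
$(\hat g,\hat\omega)$. By Lemma~\ref{lem:sections}(ii),
$|\vec p|+\sup|g-\hat g|\le C\eps\,\fa_T[U]^{1/2}$, and the first inequality
follows. Lemma~\ref{lem:sections}(i),(ii) and interpolation give
$\|\hat\omega_\perp\|^2_{L^2}\le C(\fa_T+\fm_T)[U]$. Together with
Lemma~\ref{lem:sections}(iii), this proves the second inequality.

(ii) Multiply $\varkappa$ by a cutoff function which vanishes within $2r$ of
the ends, equals $1$ at distance $3r$ or more from them, and has derivative
$O(1/r)$. Restore the integrals of $\varkappa$ and $x\varkappa$ by adding a
combination of two fixed bump functions supported in $(\ell/3,2\ell/3)$. Its
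coefficients are $O(Mr)$. The result $\tilde\varkappa$ satisfies
\[
 \|\tilde\varkappa-\varkappa\|_{L^1}\le CMr,\qquad
 \|\tilde\varkappa\|_{L^\infty}\le CM,\qquad
 \|\tilde\varkappa'\|^2_{L^2}\le CM^2/r .
\]
Let $\tilde\Psi$ be the field with strains $\tilde\varkappa$ and with the same
data as $\Psi$ at $x=0$. It also has the same data at $x=\ell$, and it is
rigid within $2r$ of the ends. Moreover,
$h_\eps[\tilde\Psi]\le h_\eps[\Psi]+CM^2r$ and
$|\tilde g-g|+|\tilde\omega-\omega|\le CMr$.

Write $\tilde\varkappa=(\varkappa_0,\varkappa_1,\varkappa_2,\varkappa_3)$ and
$\Xi=\varkappa_3+\varkappa_1y_2-\varkappa_2y_1$. Since $\Xi$ is affine in $y$,
there is a transverse field $\Pi$, quadratic in $y$ and linear in
$\tilde\varkappa$, with $\nabla_y^s\Pi=-\nu\,\Xi\,\bI$. Indeed, we can take
for $\Pi_1+i\Pi_2$ a polynomial in $y_1+iy_2$ whose derivative has real part
$-\nu\Xi$. Put
\[
 U=\tilde g+\tilde\omega\times s+\eps^2\big(\varkappa_0\varphi_0\,\vec i+\Pi\big).
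\]
Apart from the terms containing $\eps^2\tilde\varkappa'$, its strains are
\[
 \gamma_{00}=\eps\,\Xi,\qquad 2\gamma_{0\perp}=\eps\varkappa_0\psi^0,\qquad
 \gamma_{\alpha\beta}=-\nu\gamma_{00}\delta_{\alpha\beta}.
\]
By the case of equality in \eqref{eq:W}, these strains have energy exactly
$h_\eps[\tilde\Psi]$. The remaining terms change $\fa_T[U]^{1/2}$ by at most
$C\eps\|\tilde\varkappa'\|_{L^2}\le CM\eps/\sqrt r$. Both estimates follow.
\end{proof}

\section{Wires}\label{app:wires}

\begin{proof}[Proof of Lemma~\ref{lem:wires}]
We apply the preceding lemmas to one wire, with $t$ in place of $\eps$ and
with a disc of radius $\beta_j$ as $S$. Then $c=k_jL_j$, and the contribution
of the wire to $\fa^\sharp$ is $(t/\sigma)^2\fa_T$.

(i) We have $\|\nabla^sU\|_{L^2(\cN)}\le C\sigma t$. By \eqref{eq:Korn},
$\|U-\rho_i\|_{L^2(B_i)}\to0$. Choose a slab of the wire inside each of its
two balls, at distance $o(1)$ from the sphere. By \eqref{eq:attach}, on some
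cross-section of each slab $\hat g$ and $\hat\omega$ differ from the values
for the block by $O(\sigma\sqrt t)$ and $O(\sigma/\sqrt t)$ respectively. The
difference of $\hat g_0$ between these two cross-sections is thus
$\pm\Delta_j+o(\sigma)$, and their distance is $L_j+o(1)$. By
Lemma~\ref{lem:sections}(ii), the wire contributes at least
\[
 \sigma^{-2}\,\frac{k_jL_j}{L_j+o(1)}\,\big(\Delta_j+o(\sigma)\big)^2
\]
to $\fa^\sharp[U]$. The wires are disjoint, so summation gives the lower
bound for the energy.

Since $\fa_T[U]\le C\sigma^2/t^2$, Lemma~\ref{lem:sections}(ii) also shows
that $\hat g$ and $\hat\omega$ are $O(\sigma/t)$ along the whole wire. By
Lemma~\ref{lem:sections}(iii), the integral of $|U|^2$ over the wire is
$t^2\fm_T[U]=O(\sigma^2)$. This proves \eqref{eq:masslim}.

(ii) Consider the part of the wire which, before it was moved onto $\fl_j$,
surrounded the part of its segment outside the balls. It has length $L_j$. Let
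$\Psi$ be the field on this part whose end data are given by the motions of
the two blocks, with $u,\eta$ affine and $v,w$ cubic. Since
$\Delta_j=O(\sigma)$, we have
\[
 h_t[\Psi]=t^{-2}k_j\Delta_j^2+O(1),\qquad
 \|\varkappa\|_{H^1}\le C\sigma/t .
\]
Apply Lemma~\ref{lem:beam}(ii) with a length $r\to0$ chosen so that $t\ll r$
and so that the blocks meet this part only within $2r$ of its ends. The
resulting field matches the motions of the blocks. Its contribution to
$\fa^\sharp$ is at most
\[
 \sigma^{-2}k_j\Delta_j^2+C\big(t^2/\sigma^2+r+t/r\big),
\]
and its squared $L^2$ norm is $O(t^2+\sigma^2r^2)$.
\end{proof}

\section{Passive joints}\label{app:passive}

\begin{proof}[Proof of Lemma~\ref{lem:passive}]
(i) The constants and the functions $\tau/(\tau+z)$ span a dense subspace of
$C[0,\infty]$, by the Stone--Weierstrass theorem and partial fractions. So
convergence in $\cP$ is weak-$*$ convergence of the measures $\Sigma$, which
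form a compact metrizable set. Lower semicontinuity is clear from
\eqref{eq:passive}. The last statement follows from
$\cC(z)=(\bI+Q_z)^{-1}$.

(ii) Put $\mathfrak b=\fa+|\pi\cdot|^2$. By Legendre duality, the minimum in
question is given by the second formula in \eqref{eq:passive} with
\[
 F\cdot\cC(z)F=\sup_U\big(2F\cdot\pi U-\mathfrak b[U]-z\fm[U]\big)\le|F|^2 .
\]
Use $\mathfrak b+\fm$ as the inner product. Let $\mathcal E$ be the spectral
measure of the operator representing $\fm$, and put
$\Sigma'=\pi\mathcal E\pi^*$. Then
\[
 \cC(z)=\int_{[0,1]}\frac{d\Sigma'(x)}{1-x+zx}.
\]
Letting $z\to0$, we see that $\Sigma'(\{1\})=0$ and that $(1-x)^{-1}d\Sigma'$
has total mass at most $\bI$. We transport this measure by $\tau=(1-x)/x$ and
place the missing mass at $\tau=0$. This gives $\Sigma$. For $Q^J$, coercivity
is Korn's inequality on each component of $J$.

(iii) A passive joint vanishes on $Z$ if and only if $\Sigma$ acts on $Z$ as
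$\bI\delta_\infty$. Splitting off $Z$, we may assume that $Z=\{0\}$. The
measures $\sum_j\Sigma_j\delta_{\tau_j}+\Sigma_\infty\delta_\infty$, with
finitely many $\tau_j\in(0,\infty)$ and with $\Sigma_\infty$ invertible, are
dense. For such a measure, $Q_z(\xi)$ is the minimum of
\[
 \Big(\sum_j|\zeta_j|^2+|\zeta_\infty|^2-|\xi|^2\Big)
 +z\sum_j\frac{|\zeta_j|^2}{\tau_j}
 \quad\text{subject to}\quad
 \sum_j\Sigma_j^{1/2}\zeta_j+\Sigma_\infty^{1/2}\zeta_\infty=\xi .
\]
The bracket is non-negative because the total mass is $\bI$. Solving the
constraint for $\zeta_\infty$ and rescaling the $\zeta_j$, we arrive at
\eqref{eq:finite}. Unused variables may be added to make their number a
multiple of six.
\end{proof}

\end{document}
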